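\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\find}{f_{\mathrm{ind}}}
\newcommand{\Mind}{M_{\mathrm{ind}}}
\newcommand{\apure}{a_{\mathrm{pure}}}
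\newcommand{\amix}{a_{\mathrm{mix}}}
\newcommand{\bpure}{b_{\mathrm{pure}}}
\newcommand{\bmix}{b_{\mathrm{mix}}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\RGG}{\mathrm{RGG}_q(n,d,p)}

\title{Edgeworth-Style Expansions and Testing Thresholds for\\
Random Toroidal Graphs via Cauchy's Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Baguley, G\"obel, Pappik and
Schiller [COLT'25] on high-dimensional toroidal random geometric graphs. The
theorem expands the joint density of the $L_q$-distances along a cycle or a
chain around the product of its marginals. The original proof truncates four
series built from pure and mixed cumulants, bounds five remainders, and then
estimates the coefficients combinatorially. We instead bound one entire
function on one polydisc. Cauchy's estimate then yields both the coefficient
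bounds and the approximation error, at every order.

We also give a complete derivation of their testing threshold for signed
triangles. It determines the logarithmic factor: for $d\ge n^{\gamma}$, the
threshold of this statistic is $d=\Theta((np\log(e/p))^3)$.
\end{abstract}

\section{Introduction}

A random geometric graph (RGG) models a network in which edges reflect the
proximity of hidden feature vectors. We consider features on the torus
$\bbT^d=(\R/\mathbb{Z})^d$. Let $|x|_C$ be the distance from $x$ to the nearest
integer and fix $1\le q<\infty$. To sample $\bG\sim\RGG$, draw independent uniform
points $\bx_1,\dots,\bx_n\in\bbT^d$ and join $u$ to $v$ if
\[
  \sum_{\ell=1}^d|\bx_u(\ell)-\bx_v(\ell)|_C^q\le\tau,
\]
where $\tau$ is chosen to make the edge probability $p$. The dependence between
edges weakens as $d$ grows, and one asks up to which dimension it is possible to
test
\[
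  H_0:\bG\sim G(n,p)\qquad\text{vs.}\qquad H_1:\bG\sim\RGG .
\]

On the sphere, Bubeck, Ding, Eldan and R\'acz~\cite{BDER} introduced the signed
triangle statistic and located the threshold at $d=\Theta(n^3)$ for constant $p$.
Liu, Mohanty, Schramm and Yang~\cite{LMSY} showed that the statistic works up to
$d\approx(np\log(1/p))^3$ in sparser graphs. Du, Mao, Sun, Wu and Xu~\cite{DMSWX}
recently proved this optimal for polynomial average degree.

On the torus, Bangachev and Bresler~\cite{BB} analyzed signed subgraph counts for
$q=\infty$, where the edge indicator is a product over dimensions. Fixed
$q<\infty$ was handled by Baguley, G\"obel, Pappik and Schiller~\cite{BGPS}. Their
results for this case rest on an expansion of the joint density of the distances
along a cycle or a chain, which they designate as their main theorem. Related
expansions appear in work of Baker and Dettmann~\cite{BD} on the entropy of RGGs
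and of G\"obel, Pappik and Schiller~\cite{GPS} on bipartite Gaussian RGGs. We know
of no proof of the main theorem of~\cite{BGPS} other than the original one.

\subsection{Our Results}

\paragraph{A short proof of the density expansion.}
We prove the main theorem of~\cite{BGPS}, restated as Theorem~\ref{thm:main}, for
all cycles and chains and for all values of its parameters. The proof occupies
Section~\ref{sec:density}. Beyond elementary inequalities, it uses only Fourier
inversion and Cauchy's estimate for Taylor coefficients.

\paragraph{The threshold for signed triangles.}
We then deduce the first of the applications in~\cite{BGPS}, in a slightly sharper
form. Let $\bG_{uv}$ be the indicator of the edge $\{u,v\}$ and set
\[
  \bT=\sum_{u<v<w}\bT_{uvw},\qquad
  \bT_{uvw}=(\bG_{uv}-p)(\bG_{uw}-p)(\bG_{vw}-p),\qquad L=\log(e/p).
\]
Under $H_0$ the mean of $\bT$ is zero.

\begin{theorem}\label{thm:triangles}
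Fix $1\le q<\infty$ and $\alpha,\gamma,\varepsilon>0$. Let $d\ge n^\gamma$ and
$\alpha/n\le p\le1-\varepsilon$. Then
\[
  \frac{\E_{H_1}[\bT]}
  {\max\bigl\{\sqrt{\Var_{H_0}[\bT]},\sqrt{\Var_{H_1}[\bT]}\bigr\}}
  =\begin{cases}
    \omega(1)&\text{if } d=o(n^3p^3L^3),\\
    o(1)&\text{if } d=\omega(n^3p^3L^3).
  \end{cases}
\]
In the first case, $\bT$ distinguishes $H_0$ from $H_1$ with probability $1-o(1)$.
\end{theorem}

These two ranges contain the ranges $d=o(n^3p^3)$ and $d=\tilde\omega(n^3p^3)$
of~\cite{BGPS}.\footnote{The statement in~\cite{BGPS} displays the numerator minus
the denominator. By Theorem~\ref{thm:triangles}, this difference tends to infinity
in the first case and is eventually negative in the second, where the $o(1)$
of~\cite{BGPS} has to be read as an upper bound.}

\subsection{Discussion and Outlook}

We keep the framework of~\cite{BGPS}: the comparison with the product of the
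marginals, the Gaussian smoothing, the use of Fourier inversion, and the
observation that removing an edge makes the remaining distances independent. Our
analytic tools are classical. In particular, $e^{-w^2/2}\E[e^{wZ}]$ is the usual
generating function of the Gram--Charlier coefficients of $Z$ (see,
e.g.,~\cite{BCG}), and Cauchy's estimate is a familiar way to bound such
coefficients. Cancellations in characteristic functions are also central
to~\cite{GPS}. Our contribution is to subtract the product of the marginals
\emph{before} expanding, and to identify the radius at which one estimate gives
every assertion of the theorem.

We do not revisit the total variation and spectral bounds of~\cite{BGPS}. Our
argument relies on the independence of any $k-1$ out of $k$ edges, and it would be
interesting to extend it to patterns with several cycles.

\section{Technical Overview}

\subsection{Distances Along Cycles and Chains}

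Let $U$ be uniform on $\bbT$, let $\mu$ and $\sigma^2$ be the mean and variance of
$|U|_C^q$, and put $g(x)=(|x|_C^q-\mu)/\sigma$. Consider the $k\ge2$ edges
$\{v_j,v_{j+1}\}$, $j\in[k]$. They form a \emph{chain} if the vertices are distinct
and we condition on arbitrary positions of $v_1$ and $v_{k+1}$. They form a
\emph{cycle} if instead $v_{k+1}=v_1$. By translation invariance, a cycle can be
treated as a chain whose endpoints have the same position.

For each dimension $\ell\in[d]$ define $\br_\ell,\bz_\ell\in\R^k$ by
\[
  \br_\ell(j)=g\bigl(\bx_{v_{j+1}}(\ell)-\bx_{v_j}(\ell)\bigr),\qquad
  \bz_\ell=\frac{\br_\ell+\boldsymbol{\xi}_\ell}{\zeta},\qquad
  \zeta=\sqrt{1+\sigma^{-2}d^{-2\eta}} .
\]
Here $\eta>0$ is a constant, and the
$\boldsymbol{\xi}_\ell\sim\mathcal N(0,\sigma^{-2}d^{-2\eta}\mathbf I_k)$ are
independent of each other and of the positions. Set
\[
  \br=\frac1{\sqrt d}\sum_{\ell=1}^d\br_\ell,\qquad
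  \bz=\frac1{\sqrt d}\sum_{\ell=1}^d\bz_\ell,\qquad
  \kappa_\ell=\E\Bigl[\prod_{j=1}^k\bz_\ell(j)\Bigr],\qquad
  \kappa=\frac1d\sum_{\ell=1}^d\kappa_\ell .
\]
The $j$-th edge is present exactly when $\br(j)\le\htau$, where
$\htau=(\tau-\mu d)/(\sigma\sqrt d)$. The smoothed vector $\bz$ and the number
$\kappa$ are those of~\cite{BGPS}.\footnote{There $\kappa_\ell$ is defined as the
joint cumulant of order $(1,\dots,1)$ of $\bz_\ell$. Taking logarithms
in~\eqref{eq:onedim} below shows that the two definitions agree.} Let $f$ be the
continuous density of $\bz$. The product $\find$ of its marginal densities is called
the \emph{ground state}.

We say that $\bz_\ell$ satisfies \emph{Cram\'er's condition} if, for every
$\delta>0$, we have $|\E[e^{i\bt\tp\bz_\ell}]|\le1-\varepsilon(\delta)$ whenever
$\|\bt\|\ge\delta$. Here $\varepsilon(\delta)>0$ does not depend on $\ell$ or $d$.

\subsection{Main Theorem}

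We write $\phi$ for the standard Gaussian density, in any dimension.

\begin{theorem}[Main theorem of~\cite{BGPS}]\label{thm:main}
Consider a cycle or a chain with $k\ge2$ edges for which a constant fraction of the
$\bz_\ell$ satisfy Cram\'er's condition. Fix integers $\apure,\amix\ge1$,
$\bpure\ge3$ and $\bmix\ge k$, and let $N=\apure\bpure+\amix\bmix$. There are vectors
$\balpha_j\in\R^{k^j}$ such that the function
\[
  \tilde f(\bx)=\find(\bx)+(-1)^k\kappa\,d^{-\frac{k-2}2}\prod_{j=1}^k\phi'(\bx(j))
  +\sum_{j=k+1}^{N}\balpha_j\tp\nabla^{\otimes j}\phi(\bx)
\]
satisfies
\begin{equation}\label{eq:mainerror}
  \sup_{\R^k}|f-\tilde f|
  =O\Bigl(\bigl(\max\{d^{-\frac12},|\kappa|\}\,d^{-\frac{k-2}2}\bigr)^{\amix+1}
  +d^{-\frac12\min\{\apure+1,\,\bpure-2,\,\bmix-2\}}\Bigr).
\end{equation}
Moreover, for a constant $C$ and all $1\le j\le N-k$,
\begin{equation}\label{eq:maincoeff}
  \|\balpha_{k+j}\|_\infty\le Cd^{-\frac{k-2}2}
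  \begin{cases}
    \max\{|\kappa|d^{-\frac16},d^{-\frac12}\}\,d^{-\frac{j-1}6}
      &\text{if } k\ge3\text{ or }|\kappa|<d^{-\frac13},\\
    \max\{|\kappa|^{1+\frac j2},d^{-\frac{j-1}6}\}
      &\text{if } k=2\text{ and }|\kappa|\ge d^{-\frac13}.
  \end{cases}
\end{equation}
\end{theorem}

For $k=2$, the statement in~\cite{BGPS} also assumes $|\kappa|=o(1)$. We do not need
this assumption.

\subsection{One Function and One Radius}

For $\bw\in\C^k$ let $M(\bw)=\E[e^{\bw\tp\bz}]$ and
$\Mind(\bw)=\prod_j\E[e^{w_j\bz(j)}]$. These are the Laplace transforms of $f$ and
$\find$. We study the entire function
\begin{equation}\label{eq:F}
  F(\bw)=e^{-\bw\tp\bw/2}\bigl(M(\bw)-\Mind(\bw)\bigr)=\sum_{s}c_s\bw^s ,
\end{equation}
whose Taylor coefficients $c_s$ are real. The Fourier transform of $f-\find$ is
$e^{-\bt\tp\bt/2}F(i\bt)$. Hence each Taylor polynomial of $F$ approximates $f-\find$
by a combination of derivatives of $\phi$. Define
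\[
  R=\begin{cases}
    d^{1/6}&\text{if } k\ge3\text{ or }|\kappa|<d^{-1/3},\\
    |\kappa|^{-1/2}&\text{if } k=2\text{ and }|\kappa|\ge d^{-1/3},
  \end{cases}
  \qquad
  B=d^{-\frac{k-2}2}R^k\Bigl(|\kappa|+\frac R{\sqrt d}\Bigr).
\]
A leading-order computation shows that $|F|=O(B)$ on the polydisc of radius $R$.
Cauchy's estimate turns this into $|c_s|=O(BR^{-|s|})$, which gives both lines
of~\eqref{eq:maincoeff}. The same inequality bounds the tail of the Taylor series,
which gives~\eqref{eq:mainerror}.

No higher-order term is ever computed. This is the saving over~\cite{BGPS}. It is
also the saving over the alternative discussed there, namely to start from classical
Edgeworth expansions (see~\cite{BR}) and separate their pure and mixed terms.

\section{Preliminaries}

Throughout, $\|\cdot\|$ is the maximum norm and $d$ is sufficiently large. For a
multi-index $s=(s_1,\dots,s_k)$ we write $|s|=\sum_js_j$,
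$\bw^s=\prod_jw_j^{s_j}$ and $\partial^s=\prod_j\partial_j^{s_j}$. Implied constants
may depend on the fixed parameters, including $q,k,\eta,N$ and the constants in the
Cram\'er hypothesis. They do not depend on $d$ or on the endpoints of a chain.

\paragraph{Cauchy's estimate.}
If $\sum_sc_s\bw^s$ is entire and has modulus at most $K$ for $\|\bw\|\le R$, then
$|c_s|\le KR^{-|s|}$.

\paragraph{Fourier inversion.}
If $h$ is continuous and integrable on $\R^k$, with transform
$\hat h(\bt)=\int e^{i\bt\tp\bx}h(\bx)\dd\bx$, then
$\sup|h|\le(2\pi)^{-k}\int|\hat h|$. The transform of $(-1)^{|s|}\partial^s\phi$ is
$(i\bt)^se^{-\bt\tp\bt/2}$.

\begin{observation}\label{obs:indep}
Any $k-1$ entries of $\br_\ell$ are independent copies of $g(U)$. Hence any $k-1$
entries of $\bz_\ell$, or of $\br$, are independent. All $\bz_\ell(j)$ have the same
law, with mean $0$ and variance $1$, and $\E[\exp(\sum_j|\bz_\ell(j)|)]=O(1)$.
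\end{observation}

\begin{proof}
The $k$ increments $\bx_{v_{j+1}}(\ell)-\bx_{v_j}(\ell)$ are uniform subject to a
prescribed sum in $\bbT$, so any $k-1$ of them are independent and uniform. The last
bound holds because $\bz_\ell$ is a bounded vector plus a Gaussian vector of bounded
variance.
\end{proof}

In particular $\kappa=O(1)$, and $|\kappa|\le1$ for $k=2$ by Cauchy--Schwarz. We also
have
\begin{equation}\label{eq:B}
  R\le d^{1/6}\qquad\text{and}\qquad B=O(1).
\end{equation}
Indeed, for $k\ge3$ we have $d^{-(k-2)/2}R^k=d^{1-k/3}\le1$, and for $k=2$ we have
$B=|\kappa|R^2+R^3/\sqrt d\le2$.

\section{Expanding the Joint Density of $\bz$}\label{sec:density}

In this section a constant fraction of the $\bz_\ell$ satisfy Cram\'er's condition.

\subsection{Our Result}

We prove the following form of the main theorem, which has a single parameter.

\begin{proposition}\label{prop:expansion}
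The coefficients in~\eqref{eq:F} vanish unless $s_j\ge1$ for all $j$. They satisfy
$c_{(1,\dots,1)}=\kappa d^{-(k-2)/2}$ and, uniformly in $s$, $|c_s|=O(BR^{-|s|})$.
For every fixed $N\ge k$,
\[
  \sup_{\R^k}\Bigl|f-\find-\sum_{|s|\le N}(-1)^{|s|}c_s\,\partial^s\phi\Bigr|
  =O(R^{-N-1}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The terms with $|s|\le k$ give the first correction term of $\tilde f$. For each $s$
with $k<|s|\le N$, place $(-1)^{|s|}c_s$ in one entry of $\balpha_{|s|}$ that
corresponds to $\partial^s$. Set all other entries to zero. Then
\[
  \|\balpha_{k+j}\|_\infty=O(BR^{-k-j})
  =O\Bigl(d^{-\frac{k-2}2}\bigl(|\kappa|R^{-1}+d^{-\frac12}\bigr)R^{-(j-1)}\Bigr).
\]
Note also that $N+1\ge3\apure+2\amix+1\ge\max\{3(\apure+1),2(\amix+1)\}$.

In the first case of~\eqref{eq:maincoeff} we have $R=d^{1/6}$. The display is then
the required bound, and $R^{-N-1}\le d^{-(\apure+1)/2}$. In the second case we have
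$k=2$, $R=|\kappa|^{-1/2}$ and $d^{-1/2}\le|\kappa|^{3/2}$. The display is then
$O(|\kappa|^{1+j/2})$, and $R^{-N-1}\le|\kappa|^{\amix+1}$. In both
cases~\eqref{eq:mainerror} follows.
\end{proof}

\subsection{Auxiliary Statements}

The first lemma describes $M$ and $\Mind$ to leading order.

\begin{lemma}\label{lem:ratio}
Uniformly over $\bw\in\C^k$ with $\|\bw\|\le d^{1/6}$,
\begin{align*}
  \Mind(\bw)&=\exp\bigl(\bw\tp\bw/2+O(\|\bw\|^3/\sqrt d)\bigr),\\
  M(\bw)/\Mind(\bw)&=e^{\Lambda(\bw)},\quad\text{where}\quad
  \Lambda(\bw)=d^{-\frac{k-2}2}\,w_1\cdots w_k\bigl(\kappa+O(\|\bw\|/\sqrt d)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Put $\bu=\bw/\sqrt d$, so that $\|\bu\|\le d^{-1/3}$. By Observation~\ref{obs:indep},
\[
  m(u_j)\coloneqq\E[e^{u_j\bz_\ell(j)}]=1+u_j^2/2+O(|u_j|^3)
  =\exp\bigl(u_j^2/2+O(|u_j|^3)\bigr).
\]
As $\Mind(\bw)=\prod_jm(u_j)^d$, the first formula follows.

For the second, fix $\ell$ and consider the mean-zero variables
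\[
  Y_j\coloneqq\frac{e^{u_j\bz_\ell(j)}}{m(u_j)}-1
  =u_j\Bigl(\bz_\ell(j)+O\bigl(|u_j|e^{|\bz_\ell(j)|}\bigr)\Bigr).
\]
Any $k-1$ of them are independent. So when we multiply out $\prod_j(1+Y_j)$, all
terms other than the empty and the full product have mean zero. This gives
\begin{equation}\label{eq:onedim}
  \frac{\E[e^{\bu\tp\bz_\ell}]}{\prod_jm(u_j)}
  =1+\E[Y_1\cdots Y_k]
  =1+u_1\cdots u_k\bigl(\kappa_\ell+O(\|\bu\|)\bigr).
\end{equation}
Since $1+a=\exp(a+O(|a|^2))$ for small $a$, the right-hand side equals
$\exp(u_1\cdots u_k(\kappa_\ell+O(\|\bu\|)))$. Now take the product over
$\ell\in[d]$.
\end{proof}

The second lemma is the standard consequence of Cram\'er's condition.

\begin{lemma}\label{lem:decay}
There is a constant $c>0$ such that, for all $\bt\in\R^k$,
\[
  |M(i\bt)|,\ |\Mind(i\bt)|\ \le\
  e^{-c\|\bt\|^2}+e^{-cd}\,e^{-cd^{-2\eta}\|\bt\|^2}.
\]
\end{lemma}

\begin{proof}
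Let $\bz_\ell$ satisfy Cram\'er's condition, let $\bz_\ell'$ be an independent copy,
and put
\[
  \psi(\bu)=1-|\E[e^{i\bu\tp\bz_\ell}]|^2
  =2\,\E\bigl[\sin^2\bigl(\bu\tp(\bz_\ell-\bz_\ell')/2\bigr)\bigr].
\]
For $\|\bu\|\ge1$ we have $\psi(\bu)\ge\varepsilon(1)$. For $0<\|\bu\|<1$ take the
integer $b=\lceil1/\|\bu\|\rceil\le2/\|\bu\|$. From $|\sin bx|\le b|\sin x|$ we get
$\psi(\bu)\ge\psi(b\bu)/b^2\ge\varepsilon(1)\|\bu\|^2/4$. Setting $\bu=\bt/\sqrt d$
and multiplying over the $\Omega(d)$ such indices $\ell$ gives
\[
  |M(i\bt)|\le\exp\bigl(-2c\min\{\|\bt\|^2,d\}\bigr)
\]
for a small constant $c>0$. This suffices for $\|\bt\|\le\sqrt d$. For larger $\bt$,
take the geometric mean with the bound $|M(i\bt)|\le\exp(-2cd^{-2\eta}\|\bt\|^2)$,
which comes from the Gaussian noise. Finally, choose $j$ with $|t_j|=\|\bt\|$. Then
$|\Mind(i\bt)|\le|M(it_j\mathbf e_j)|$, so $\Mind$ obeys the same bound.
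\end{proof}

\subsection{Proof of Proposition~\ref{prop:expansion}}

\paragraph{The coefficients.}
For $\|\bw\|\le R$, Lemma~\ref{lem:ratio} gives
\[
  F(\bw)=e^{O(\|\bw\|^3/\sqrt d)}\bigl(e^{\Lambda(\bw)}-1\bigr).
\]
This vanishes when some $w_j=0$, so $c_s=0$ unless all $s_j\ge1$. Dividing by
$w_1\cdots w_k$ and letting $\bw\to0$ gives $c_{(1,\dots,1)}=\kappa d^{-(k-2)/2}$.
By~\eqref{eq:B}, the first factor is $O(1)$ and $|\Lambda(\bw)|=O(B)=O(1)$. Hence
$|F(\bw)|=O(B)$, and Cauchy's estimate yields $|c_s|=O(BR^{-|s|})$.

\paragraph{The error.}
Let $P(\bw)=\sum_{|s|\le N}c_s\bw^s$. The function to be bounded has Fourier transform
\[
  \Delta(\bt)=e^{-\bt\tp\bt/2}\bigl(F(i\bt)-P(i\bt)\bigr)
  =M(i\bt)-\Mind(i\bt)-e^{-\bt\tp\bt/2}P(i\bt).
\]
Put $y=\|\bt\|/R$. As $B=O(1)$, the terms of degree $j$ in $F(i\bt)$ have total
modulus $O((j+1)^ky^j)$. If $y\le1/2$, summing over $j>N$ gives
$|F(i\bt)-P(i\bt)|=O(y^{N+1})$. If $y>1/2$, then both $1$ and $|P(i\bt)|$ are
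$O(y^{N+1})$. So for every $\bt\in\R^k$,
\[
  |\Delta(\bt)|\le O(R^{-N-1})\cdot\|\bt\|^{N+1}
  \bigl(e^{-\bt\tp\bt/2}+|M(i\bt)|+|\Mind(i\bt)|\bigr).
\]
By Lemma~\ref{lem:decay}, it follows that
$\int|\Delta|=O(R^{-N-1})\,(1+d^{\eta(N+1+k)}e^{-cd})=O(R^{-N-1})$. Fourier inversion
finishes the proof of Proposition~\ref{prop:expansion}, and with it the proof of
Theorem~\ref{thm:main}.\qed

\section{Computing the Signed Weight of Cycles}\label{sec:cycles}

The rest of the paper derives Theorem~\ref{thm:triangles}. For a cycle of length
$k\ge3$, define
\[
  S_k=\E\Bigl[\prod_{j=1}^k(\bG_{v_jv_{j+1}}-p)\Bigr],\qquad
  \rho_k=\E\Bigl[\prod_{j=1}^k\br_1(j)\Bigr].
\]
Thus $S_k$ is the expected signed weight, and $\rho_k$ depends only on $q$ and $k$.
In this section we assume $d^{-O(1)}\le p\le1-\varepsilon$.

\begin{proposition}\label{prop:cycles}
For fixed $k\ge3$, we have
$S_k=\bigl((-1)^k\rho_k+o(1)\bigr)\,d^{-(k-2)/2}\,\phi(\htau)^k$.
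\end{proposition}

We use two lemmas, which are proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:cramer}
For a cycle or a chain with $k\ge3$ edges, every $\bz_\ell$ satisfies Cram\'er's
condition.
\end{lemma}

\begin{lemma}\label{lem:threshold}
We have $|\htau|\le\log d$ and $\phi(\htau)=\Theta(p\sqrt L)$.
\end{lemma}

The factor $\sqrt L$ is missing from the corresponding estimate in~\cite{BGPS}. It is
the source of the logarithm in Theorem~\ref{thm:triangles}.

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
Write each edge indicator as $p+(\bG_{v_jv_{j+1}}-p)$ and multiply out. Since any
$k-1$ edges are independent, this gives
$S_k=\Prob(\br(j)\le\htau\text{ for all }j)-p^k$.

Fix an integer $A$ with $d^{-A}\le(p/d)^k$. Take $\eta=2A$, $N=6(k+1)A$ and
$D=[-d^A,\htau]$. The events $\br(j)\le\htau$ and $\bz(j)\in D$ can differ only if
\[
  \bz(j)<-d^A,\qquad\text{or}\quad|\bz(j)-\br(j)|>d^{-A},\qquad
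  \text{or}\quad|\bz(j)-\htau|\le d^{-A}.
\]
The first two have probability $O(d^{-2A})$ by Chebyshev's inequality, because
$\E[\bz(j)^2]=1$ and $\E[(\bz(j)-\br(j))^2]=2-2/\zeta=O(d^{-4A})$. By
Lemma~\ref{lem:cramer}, the results of Section~\ref{sec:density} apply. Integrating
Lemma~\ref{lem:decay} along the $j$-th axis shows that $\bz(j)$ has density $O(1)$,
so the third event has probability $O(d^{-A})$. Therefore
\begin{align*}
  S_k&=\int_{D^k}(f-\find)+O(d^{-A})\\
  &=\sum_{\substack{|s|\le N\\ s_1,\dots,s_k\ge1}}(-1)^{|s|}c_s\prod_{j=1}^k
  \bigl(\phi^{(s_j-1)}(\htau)-\phi^{(s_j-1)}(-d^A)\bigr)+O(d^{-A}).
\end{align*}
The second step integrates Proposition~\ref{prop:expansion}, whose error is
$O(d^{-(k+1)A})$, over a set of volume $O(d^{kA})$.

The values at $-d^A$ are $d^{-\omega(1)}$ and can be absorbed into $O(d^{-A})$. By
Lemma~\ref{lem:threshold}, this error is $o(d^{-(k-2)/2}\phi(\htau)^k)$. The term
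$s=(1,\dots,1)$ then equals $(-1)^k\kappa d^{-(k-2)/2}\phi(\htau)^k$, where
$\kappa=\zeta^{-k}\rho_k\to\rho_k$. For every other term we have
$|c_s|=O(d^{-(k-2)/2-1/6})$. Its product is $O(\phi(\htau)^k\log^Nd)$, because
$\phi^{(b)}/\phi$ is a polynomial of degree $b$. These terms are thus of lower order.
\end{proof}

\section{Application: The Testing Threshold of Signed Triangles}\label{sec:triangles}

\subsection{The Expectation}

To apply Proposition~\ref{prop:cycles} we need the sign of $\rho_3$, which is also
determined in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:sign}
For every $1\le q<\infty$, we have $\rho_3<0$.
\end{lemma}

The hypotheses of Theorem~\ref{thm:triangles} give $p\ge\alpha d^{-1/\gamma}$. So
Proposition~\ref{prop:cycles} and Lemmas~\ref{lem:threshold} and~\ref{lem:sign} yield
\begin{equation}\label{eq:S}
  S_3=\Theta\Bigl(\frac{p^3L^{3/2}}{\sqrt d}\Bigr),\qquad
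  S_4=O\Bigl(\frac{p^4L^2}d\Bigr),\qquad
  \E_{H_1}[\bT]=\binom n3S_3=\Theta\Bigl(\frac{n^3p^3L^{3/2}}{\sqrt d}\Bigr).
\end{equation}

\subsection{The Variance}

We bound the variance through $S_3$ and $S_4$, as Mao, Wu and
Xu~\cite[Theorem~7]{MWX} do on the sphere.

\begin{lemma}\label{lem:variance}
We have $\Var_{H_1}[\bT]=O(n^3p^3+n^4p^4L^2/d)$.
\end{lemma}

\begin{proof}
By translation invariance, two triangles with at most one common vertex are
independent. The identity $(\bG_{uv}-p)^2=p(1-p)+(1-2p)(\bG_{uv}-p)$ and pairwise
independence of edges give $\E[\bT_{123}^2]=p^3(1-p)^3+(1-2p)^3S_3=O(p^3)$. For two
triangles with a common edge, put $W=\E[(\bG_{13}-p)(\bG_{23}-p)\mid\bx_1,\bx_2]$.
Their covariance is at most
\[
  \E[\bT_{123}\bT_{124}]=\E[(\bG_{12}-p)^2W^2]\le\E[W^2]=S_4 .
\]
There are at most $n^4$ such ordered pairs, so the claim follows from~\eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
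We have $\Var_{H_0}[\bT]=\binom n3p^3(1-p)^3=\Theta(n^3p^3)$. Together
with~\eqref{eq:S} and Lemma~\ref{lem:variance}, this gives
\[
  \frac{\max\{\Var_{H_0}[\bT],\Var_{H_1}[\bT]\}}{\E_{H_1}[\bT]^2}
  =\Theta\Bigl(\frac d{n^3p^3L^3}\Bigr)+O\Bigl(\frac1{n^2p^2L}\Bigr),
\]
where both terms are nonnegative. If $d=\omega(n^3p^3L^3)$, this tends to infinity.
If $d=o(n^3p^3L^3)$, then $d\ge n^\gamma$ and $L=O(\log n)$ force $np\to\infty$, so
it tends to zero. In that case, by Chebyshev's inequality, comparing $\bT$ with
$\frac12\E_{H_1}[\bT]$ identifies the hypothesis with probability $1-o(1)$.
\end{proof}

\appendix
\section{Deferred Proofs}\label{sec:deferred}

None of the following is used in the proof of Theorem~\ref{thm:main}. We write $*$
for convolution on $\bbT$.

\subsection{Deferred Proofs from Section~\ref{sec:cycles}}

\begin{proof}[Proof of Lemma~\ref{lem:cramer}]
We have $|\E[e^{i\bt\tp\bz_\ell}]|\le|\E[e^{i\bt\tp\br_\ell/\zeta}]|$ and
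$\zeta\le2$, so it suffices to treat $\br_\ell$. Let $h_j(x)=e^{it_jg(x)}$, with
Fourier coefficients $\hat h_j(b)$ for $b\in\mathbb Z$. Let $y\in\bbT$ be the
prescribed sum of the increments. Then
\[
  \E[e^{i\bt\tp\br_\ell}]=(h_1*\dots*h_k)(y)
  =\sum_{b\in\mathbb Z}\hat h_1(b)\cdots\hat h_k(b)\,e^{2\pi iby}.
\]
This is symmetric in the $t_j$, so assume $|t_1|=\|\bt\|\ge\delta$. All coefficients
have modulus at most $1$, and $\sum_b|\hat h_2(b)\hat h_3(b)|\le1$ by Cauchy--Schwarz
and Parseval. Hence the series converges absolutely, with modulus at most
$\sup_b|\hat h_1(b)|$.

As $h_1$ is even, for $b\ne0$ we have
$|\hat h_1(b)|\le\int_0^1|\cos(2\pi bx)|\dd x=2/\pi$. The coefficient
$\hat h_1(0)=\E[e^{it_1g(U)}]$ is the characteristic function of a fixed random
variable with a density. Its modulus is continuous, is less than $1$ for $t_1\ne0$,
and vanishes at infinity by the Riemann--Lebesgue lemma. It is therefore bounded away
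from $1$ on $|t_1|\ge\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Let $\Phi$ be the standard Gaussian distribution function. We use Cram\'er's
moderate deviation theorem~\cite[Section~XVI.7]{Feller}: if $X_1,X_2,\dots$ are
i.i.d.\ and bounded, with mean $0$ and variance $1$, then
$\Prob(\sum_{\ell\le d}X_\ell\le-x\sqrt d)/\Phi(-x)\to1$ whenever $x\to\infty$ and
$x=o(d^{1/6})$. Together with the central limit theorem, it gives
$\Prob(\br(1)\le x)=(1+o(1))\Phi(x)$ uniformly for $|x|\le\log d$.

Since $\Phi(-\log d)=d^{-\omega(1)}$ and $\Phi(\log d)\to1$, we obtain
$|\htau|\le\log d$ and $\Phi(\htau)=(1+o(1))p$. In particular, $\htau$ is bounded from
above. For $x$ bounded from above, the Gaussian tail estimate (Mills' ratio) gives
$\phi(x)=\Theta((1+|x|)\Phi(x))$ and $\log(e/\Phi(x))=\Theta(1+x^2)$. Taking
$x=\htau$ proves the claim.
\end{proof}

\subsection{Deferred Proofs from Section~\ref{sec:triangles}}

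As in~\cite{BGPS}, we show that $g*g$ decreases with $|y|_C$. We do so by the
classical layer-cake argument for convolutions of symmetric unimodal functions, and
conclude with Chebyshev's association inequality.

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Let $G=g*g$. Since $g$ is even, $\rho_3=\E[g(U)G(U)]$. The function $h=g(1/2)-g$ is
nonnegative and decreasing in $|x|_C$, so it is a positive mixture of indicators of
arcs centered at $0$. For two such arcs with half-lengths $a,b\le1/2$, the convolution
of the indicators is even and Lipschitz. At almost every $y\in(0,1/2)$ its derivative
is
\[
  \mathbf 1(|y+b|_C\le a)-\mathbf 1(|y-b|_C\le a)\le0,
\]
because $|y-b|_C\le|y+b|_C$. Thus $h*h$ is nonincreasing in $|y|_C$. As $\int g=0$,
we have $G=h*h-g(1/2)^2$, so the same holds for $G$.

The function $G$ is continuous, and it is not constant because $G(0)=1$ and
$\int G=0$. Since $g$ is strictly increasing in $|y|_C$, an independent copy $U'$ of
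$U$ gives
\[
  2\rho_3=\E\bigl[(g(U)-g(U'))(G(U)-G(U'))\bigr]<0.\qedhere
\]
\end{proof}

\end{document}
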